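\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}

\title{Posted Prices against an Almighty Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bayesian combinatorial auction with fractionally subadditive (XOS) buyers, static item prices guarantee half of the optimal welfare, provided that the arrival order is chosen without seeing the valuations of future buyers. Feldman, Gravin and Lucier asked whether a constant guarantee survives against an adversary who sees all valuations first.

We show that it does not, and that the obstacle is incentive compatibility itself. With $m$ items, \emph{every} universally truthful online mechanism loses a factor of $\Omega(\log\log m)$ against this adversary. This holds even for mechanisms that use dynamic personalized bundle prices and unlimited computation. A simple algorithm that ignores incentives loses only a factor of $4$. For static item prices we find the optimal ratio, $\Theta(\log m)$. Up to a constant, no price vector has a better worst-case guarantee than a single price shared by all items.
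\end{abstract}

\section{Introduction}

A basic lesson from the theory of prophet inequalities is that, in online allocation, truthfulness comes for free. Feldman, Gravin and Lucier~\cite{FGL15} showed that when buyers have independent XOS valuations, one vector of item prices yields half of the optimal expected welfare. No online algorithm does better, even for one item. More generally, for a known arrival order, any online algorithm can be replaced by a posted price mechanism with no loss in welfare~\cite{BHKKO24}.

These results assume that the order of arrival reveals nothing about the valuations of the buyers who have yet to come. The assumption is a strong one. In a first-come, first-served market, when people show up is related to what they want. The standard way to allow for every such relation is the \emph{almighty} adversary, who orders the buyers after seeing all valuations and all of the seller's coins. Many online algorithms tolerate this adversary at a constant cost~\cite{FSZ16}, and this includes algorithms for XOS buyers. Whether prices can do the same was left open in~\cite[Section~5]{FGL15}. We consider the question in its general form:

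\begin{quote}
Can any truthful online mechanism obtain a constant fraction of the optimal welfare when the arrival order may depend on the valuations?
\end{quote}

The answer is no. A truthful mechanism must let each buyer choose her favorite bundle among what it offers, and that choice depends on what has already been sold. We show that an adversary who controls only the order can use this dependence to decide what a buyer purchases. It can then have low-value buyers take exactly the items that high-value buyers will need later.

\subsection{Our model}

There is a set $M$ of $m$ items and there are $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. The valuations are drawn independently from distributions known to the seller. The welfare of an allocation is the sum of the buyers' values, and $\OPT$ is its maximum for the realized profile.

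The adversary sees the valuations and the seller's coins, and then picks an arrival order $\pi$. The seller learns the order as it unfolds and serves each buyer irrevocably on arrival. Write $\SW(\pi)$ for the resulting welfare. The seller achieves \emph{ratio} $\alpha$ if
\[
\E\big[\min_\pi \SW(\pi)\big]\ \ge\ \E[\OPT]/\alpha .
\]

\subsection{Truthful Online Mechanisms}

A deterministic truthful online mechanism treats each arriving buyer as follows.
\begin{enumerate}
\item It posts a \emph{menu} $\mu$, which gives each bundle of available items a price in $\mathbb{R}\cup\{\infty\}$, at least one of them finite. The menu may depend on the buyer's identity and on the identities and valuations of all earlier buyers.
\item The buyer receives a bundle $S$ maximizing her utility $v_i(S)-\mu(S)$. Ties are broken by any rule the seller likes.
\item The seller learns $v_i$.
\end{enumerate}
By the taxation principle, every deterministic online allocation rule that can be made dominant strategy incentive compatible has this form. A \emph{universally truthful} mechanism is a distribution over such mechanisms. \emph{Static item prices}, as in~\cite{FGL15}, are the special case in which $\mu(S)=\sum_{j\in S}p_j$ for a vector $p$ fixed in advance.

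\subsection{Our results}

Our main result applies to all of these mechanisms.

\medskip\noindent\textbf{Theorem: [No constant ratio for truthful mechanisms]}
There are product distributions over XOS valuations on which every universally truthful online mechanism has ratio $\Omega(\log\log m)$. Without incentive constraints, ratio $4$ is achievable on every such distribution.

\medskip
The lower bound uses no restriction on computation, communication or knowledge of the prior. As far as we know, it is the first super-constant lower bound for XOS buyers in this model. Our second result settles the question of~\cite{FGL15} for the mechanisms studied there.

\medskip\noindent\textbf{Theorem: [Tight bound for item prices]}
The optimal ratio of static item prices is $\Theta(\log m)$, both for XOS and for subadditive buyers. The upper bound is attained by putting the same price on every item.

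\medskip
The lower bounds are our contribution. The two upper bounds follow from known techniques, and we include their proofs for completeness. For general truthful mechanisms we leave a gap between $\log\log m$ and $\log m$, and our hard instances are not submodular.

\paragraph{An Illustrating Example.}
Take one item and $L$ buyers, where buyer $s$ values the item at $2^s$ with probability $2^{-s}$ and at zero otherwise. The optimal welfare is about $L$. If the values are independent, a threshold earns half of this. Suppose instead that they are nested, so that whenever buyer $s$ is interested, so are all buyers below her. If the buyers arrive in increasing order, no online rule earns more than $1$ in expectation (compare~\cite{HK83}).

Our adversary produces this nesting from independent valuations. Consider a buyer with $N$ random, very valuable items, which we call her \emph{keys}. She also has a small interest in one more item $g(K)$, where $K$ is the set of keys she obtains and $g$ is a private random table. Such a valuation can be made XOS. Her extra interest costs almost nothing in the optimum, because only one entry of the table can ever be used.

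Now suppose that each key is also wanted by another buyer with probability $1/V$. By choosing which of these rivals come first, the adversary can produce about $2^{N/V}$ different sets $K$. If $N$ is large, one of them has $g(K)=j$ for any item $j$ it likes. So the buyer can be made to want $j$ exactly when a higher buyer does.

A general mechanism has defenses. It can turn away buyers who add little welfare, refuse to sell keys, or change its menus as items sell. The work in the main theorem is to show that no defense helps. If a group of buyers obtains noticeable welfare, then their order can be used to force the sale of any one of a comparably large set of items.

\subsection{Related work}

The closest work is~\cite{FGL15}, whose guarantee also holds against an adversary who adapts to the valuations of \emph{past} buyers. Its analysis was developed into the framework of balanced prices~\cite{DFKL20}, which also generalizes the matroid prophet inequality~\cite{KW12}. For subadditive buyers, item prices achieve ratio $O(\log\log m)$~\cite{DKL20}, and bundle prices achieve a constant~\cite{CC23,BHKKO24,KMRS26}. For XOS buyers, prices can be learned from few samples~\cite{DKLRS24,RS26}. Huang~\cite{Huang26} showed that a large supply of each item does not improve the factor $2$ of static prices. These truthful guarantees all concern orders that do not depend on future valuations.

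Guarantees against the almighty adversary go back to online contention resolution schemes~\cite{FSZ16}, and were recently obtained for matroids from a single sample~\cite{OAI26}. In those problems each agent is simply accepted or rejected, so the order has no choice of bundle to influence. For unit-demand buyers, the effect of the order on which items are taken has been studied in house allocation~\cite{AKM16} and in greedy matching~\cite{EFF19}.

We borrow several standard ideas. Lemma~\ref{lem:isolation} is the isolation lemma of~\cite{MVV87}. Lemma~\ref{lem:compression} is a sampling argument in the style of Clarkson~\cite{Clarkson95}. The uniform price analysis follows~\cite{DNS06,Dobzinski07,BBM08}.

\section{Preliminaries}

\paragraph{Valuation Classes.}
A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions, which we call its clauses. It is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$. Every XOS valuation is subadditive. We identify additive functions with vectors, and write $\one_U$ and $\one_j$ for indicator vectors.

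Throughout, $V$ is a power of two larger than a suitable absolute constant, and $\log$ is to base two. We use Chernoff--Hoeffding bounds, which also hold for sampling without replacement~\cite{Hoeffding63}.

\paragraph{Steerable valuations.}
Fix a set of items $Q$, a set $U\subseteq Q$ of \emph{wanted} items, and an integer $N$. Draw the following independently:
\begin{itemize}
\item \emph{keys} $k_1,\dots,k_N$, uniform in $Q$;
\item key values $y_1,\dots,y_N$, uniform in $[V^{18},2V^{18}]$;
\item a \emph{table} $g$, which assigns an independent uniform item $g(K)\in Q$ to each nonempty $K\subseteq Q$.
\end{itemize}
Let $T=\{k_1,\dots,k_N\}$. The \emph{key part} of a bundle $S$ is $S\cap T$. The \emph{base valuation} is the additive function
\[
w=V\one_U+\sum_{a=1}^N y_a\one_{k_a}.
\]
The \emph{steerable valuation} $v$ is the XOS function with one clause
\[
w+2V\Big(1+\frac{N}{|K|}\Big)\one_K+2V\one_{g(K)}
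\]
for each nonempty $K\subseteq T$.

\begin{lemma}\label{lem:form}
We have $w\le v\le w+6VN$. If $S$ has a nonempty key part $K$, then
\[
v(S)=w(S)+2V(|K|+N)+2V\cdot\one[g(K)\in S].
\]
\end{lemma}

\begin{proof}
Each clause exceeds $w$ by at most $4VN+2V\le 6VN$ in total. The clause of $K$ gives the displayed value. Consider another clause $K'$. Its value on $S$ exceeds $w(S)$ by at most
\[
2V\Big(|K\cap K'|+N\frac{|K\cap K'|}{|K'|}+1\Big).
\]
If $K'\subsetneq K$, then $|K\cap K'|\le|K|-1$. If $K'\not\subseteq K$, then $|K\cap K'|/|K'|\le1-1/N$. In both cases the excess is at most $2V(|K|+N)$.
\end{proof}

Let $\Gamma=7VN$. Given a menu $\mu$, say that $w$ is \emph{isolated at $K$} if every bundle whose utility under $w$ is within $\Gamma$ of the maximum has key part $K$.

\begin{lemma}\label{lem:isolation}
Fix $\mu$ and $U$. With probability at least $1-N^2/|Q|-2\Gamma N/V^{18}$, the keys are distinct and $w$ is isolated at some set.
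\end{lemma}

\begin{proof}
The keys are distinct except with probability $N^2/|Q|$. Fix distinct keys and all key values except $y_a$. Take the best utility of a bundle containing $k_a$, and subtract the best utility of a bundle avoiding $k_a$. The result is $y_a$ plus a constant, which may be infinite. It therefore lies in $[-\Gamma,\Gamma]$ with probability at most $2\Gamma/V^{18}$. If this happens for no $a$, all bundles within $\Gamma$ of the maximum have the same key part.
\end{proof}

Call an item $j$ \emph{purchasable} if it belongs to some utility-maximizing bundle under the valuation $w+V\one_j$. We call such a bundle a \emph{witness} for $j$. Its utility under $w$ is within $V$ of the maximum. Write $P(\mu,w)$ for the set of purchasable items.

\begin{lemma}\label{lem:steer}
Suppose that $w$ is isolated at $K\ne\emptyset$, and that $j=g(K)$ is purchasable. Then every utility-maximizing bundle under $v$ has key part $K$ and contains $j$.
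\end{lemma}

\begin{proof}
By Lemma~\ref{lem:form}, a bundle that is optimal under $v$ is within $6VN$ of optimal under $w$, so its key part is $K$. A witness $S^*$ for $j$ also has key part $K$. On bundles with key part $K$, the valuation $v$ equals $w+2V\one_j$ plus a constant. Since $S^*$ is optimal under $w+V\one_j$ and contains $j$, under $v$ it beats every such bundle that avoids $j$ by at least $V$.
\end{proof}

\section{Truthful Mechanisms for XOS Valuations}\label{sec:truthful}

We now prove our main theorem.

\begin{theorem}\label{thm:main}
For all sufficiently large $m$ there is a product distribution over XOS valuations on $m$ items on which every universally truthful online mechanism has ratio $\Omega(\log\log m)$.
\end{theorem}

\paragraph{Implications.}
Proposition~\ref{prop:four} in the appendix gives an online algorithm with ratio $4$. Hence, against the almighty adversary, no transformation of online algorithms into truthful mechanisms can preserve welfare up to a constant. This is in contrast with the lossless transformation of~\cite{BHKKO24} for a known order. The theorem also shows that the constant guarantees of bundle prices for subadditive buyers do not extend to this adversary.

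\paragraph{The instance.}
Let $V_1$ be a large constant power of two, let $V_{s+1}=V_s^{43}$, and let $m=V_L^{41}$. Then $L=\Theta(\log\log m)$. For other values of $m$ we add items that nobody values.

There are $L$ \emph{levels}. At level $s$, write $V=V_s$ and set
\[
\eps=\frac1V,\qquad r=V^4,\qquad N=V^7,\qquad b=V^{14},\qquad q=\frac1{Vb},\qquad \rho=V^{41}.
\]
Partition the items into \emph{blocks} of size $\rho$. Each block $Q$ has its own \emph{batch} of $b$ buyers. Such a buyer $i$ wants each item of $Q$ independently with probability $q$. She draws $N$ keys, key values and a table on $Q$, which determine her base valuation $w_i$. With probability $\eps$ she is \emph{steerable} and has the steerable valuation. Otherwise she is \emph{plain} and has valuation $w_i$. All of these choices are independent.

A buyer's value is at most $V$ for each wanted item she receives, plus $3V^{25}$. Over a whole batch the second term adds up to at most $3V^{39}\le\eps\rho$.

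Each item is wanted at level $s$ with probability at least $1/(2V_s)$. Independently, it is wanted at no higher level with probability at least $1/2$. Giving each item to a buyer of the highest level that wants it shows that
\begin{equation}\label{eq:opt}
\E[\OPT]\ge Lm/4 .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:main}.}
The adversary sees the coins, so we may fix a deterministic mechanism. The proof has two parts. Lemma~\ref{lem:batch} bounds the welfare of one batch by the number of items whose sale the adversary can force. We then show that each item is counted in this way at only one level.

\begin{lemma}\label{lem:batch}
Fix a history, a block $Q$ whose batch has not yet arrived, and a set $\Lambda\subseteq Q$ of available items. Condition the batch on wanting no available item outside $\Lambda$, and possibly on which unavailable items each buyer wants. Let $R$ be the set of items of $\Lambda$ that are sold under at least one of the $b!$ orders in which the batch can arrive next. If the batch arrives in a uniformly random order, its expected welfare is at most $2\E|R|+12\eps\rho$.
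\end{lemma}

We first show that when many items of a set are purchasable, the buyer takes many keys from that set.

\begin{lemma}\label{lem:compression}
Fix a menu $\mu$ and sets $U,W\subseteq Q$. With probability at most $\eps$, all of the following hold: the keys are distinct, $w$ is isolated at a set $K$, $|P(\mu,w)\cap W|\ge\eps\rho$, and $|K\cap W|<r$.
\end{lemma}

\begin{proof}
We may assume that $|W|\ge\eps\rho$. Condition on the set $J$ of indices $a$ with $k_a\in W$, and on all keys and key values with indices outside $J$. The keys indexed by $J$ are then independent and uniform in $W$. For $I\subseteq J$, let $w^I$ be obtained from $w$ by deleting the keys indexed by $J\setminus I$.

Suppose that the event in the lemma holds, and let $I=\{a\in J:k_a\in K\}$, so that $|I|<r$. We have $w^I\le w$, with equality on bundles whose key part is $K$. In particular, the maximum utility $u$ is the same under $w$ and under $w^I$. We make two observations.
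\begin{itemize}
\item $P(\mu,w)\subseteq P(\mu,w^I)$. A witness under $w$ has key part $K$, so it keeps its utility, and no other bundle gains utility.
\item No deleted key lies in $P(\mu,w^I)$. A witness for it would have utility at least $u-V$ under $w^I$, and so at least $u-V+V^{18}>u$ under $w$.
\end{itemize}
Thus $P(\mu,w^I)\cap W$ has at least $\eps|W|$ elements and contains no deleted key.

For a fixed $I$, the set $P(\mu,w^I)$ is independent of the deleted keys. So the last conclusion holds with probability at most $(1-\eps)^{|J|-r}$. There are at most $(N+1)^r$ choices of $I$. Also,
\[
\E(1-\eps)^{|J|}=(1-\eps|W|/\rho)^N\le e^{-\eps^2N}.
\]
The total probability is at most $(2N+2)^re^{-\eps^2N}$. This is at most $\eps$, because $r=V^4$ and $\eps^2N=V^5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
A \emph{prefix} is a sequence $h=(h_1,\dots,h_{t-1})$ of distinct buyers of the batch. For $i\notin h$, let $\mu_{h,i}$ be the menu that $i$ receives if she arrives right after $h$. It is determined by the valuations of the buyers in $h$. Write $P_{h,i}=P(\mu_{h,i},w_i)$. For $j\in\Lambda$, define the \emph{exposure}
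\[
e_{h,i}(j)=\frac1q\Pr\big[\,i\text{ is plain, wants }j,\text{ and buys }j\ \big|\ \text{valuations of }h\,\big]\in[0,1].
\]
We claim that
\begin{equation}\label{eq:exposure}
\Pr\big[j\in P_{h,i}\ \big|\ \text{valuations of }h\big]\ \ge\ e_{h,i}(j).
\end{equation}
Let $w^0$ be $w_i$ with $j$ removed from the wanted set. It is independent of whether $i$ wants $j$. A plain buyer who wants $j$ has valuation $w^0+V\one_j$, so she can buy $j$ only if $j\in P(\mu_{h,i},w^0)$. This event therefore has probability at least $e_{h,i}(j)$. It implies $j\in P_{h,i}$, because $w_i$ differs from $w^0$ only by possibly valuing $j$ more. This proves~\eqref{eq:exposure}.

Let $W_h$ be the set of items that were well exposed during $h$:
\[
W_h=\Big\{j\in\Lambda:\ \sum_{\tau<t}e_{(h_1,\dots,h_{\tau-1}),h_\tau}(j)\ge\eps b\Big\}.
\]
Both $\mu_{h,i}$ and $W_h$ are independent of $w_i$.

\medskip\noindent\emph{Step 1: reduction to one position.}
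In expectation, keys and bonuses contribute at most $\eps\rho$ to the welfare. The wanted items of steerable buyers contribute at most $\eps b\cdot Vq\rho=\eps\rho$. Since $Vq=1/b$, the wanted items of plain buyers contribute
\[
\frac1b\sum_{t=1}^b\E\sum_{j\in\Lambda}e_{h,i}(j),
\]
where $i$ is the buyer at position $t$ and $h$ is the prefix before her.

The positions $t>(1-\eps)b$ account for at most $\eps\rho$ of this sum. Along any order, the terms of a fixed item $j$ at the positions where $j\notin W_h$ add up to at most $\eps b+1$. These terms account for at most $2\eps\rho$. By~\eqref{eq:exposure}, there is thus a position $t\le(1-\eps)b$ such that
\begin{equation}\label{eq:position}
\E[\text{welfare of the batch}]\ \le\ \E|P_{h,i}\cap W_h|+5\eps\rho ,
\end{equation}
where $(h,i)$ is a uniformly random sequence of $t$ distinct buyers. Fix this $t$.

\medskip\noindent\emph{Step 2: good prefixes.}
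Call $h$ \emph{good for $i$} if the keys of $i$ are distinct, $w_i$ is isolated under $\mu_{h,i}$ at some set $K_h$, and $|K_h\cap W_h|\ge r$. The failure probability in Lemma~\ref{lem:isolation} is at most $V^{-27}+14V^{-3}\le\eps$. Together with Lemma~\ref{lem:compression}, this shows that with probability at least $1-2\eps$, either $h$ is good or $|P_{h,i}\cap W_h|<\eps\rho$. Hence
\begin{equation}\label{eq:good}
\E\big[\one[h\text{ is good for }i]\cdot|P_{h,i}\cap\Lambda|\big]\ \ge\ \E|P_{h,i}\cap W_h|-3\eps\rho .
\end{equation}

\medskip\noindent\emph{Step 3: different prefixes give different key parts.}
Fix $i$. Let $h$ and $h'$ be independent uniformly random prefixes of length $t-1$ that avoid $i$. We claim that
\begin{equation}\label{eq:collision}
\Pr[h\text{ and }h'\text{ are good for }i,\text{ and }K_h=K_{h'}]\ \le\ \delta:=e^{-V/3}.
\end{equation}
Call a position $\tau<t$ \emph{fresh} if the buyer $h'_\tau$ does not occur in $h$. For a set $K$ of keys of $i$, put
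\[
x_\tau(K)=q\sum_{j\in K\cap\Lambda}e_{(h'_1,\dots,h'_{\tau-1}),h'_\tau}(j),\qquad X(K)=\sum_{\tau\text{ fresh}}x_\tau(K).
\]
Note that $0\le x_\tau(K)\le qN=V^{-8}$.

First condition on $h'$ and on all valuations, and suppose that $h'$ is good. Then $\sum_{\tau<t}x_\tau(K_{h'})\ge q\cdot r\cdot\eps b=V^2$. The buyers outside $h$ form a uniform sample of the buyers other than $i$. This sample contains each of them with probability $1-\frac{t-1}{b-1}\ge\eps$. So $X(K_{h'})$ has mean at least $V$, and a Chernoff bound gives
\begin{equation}\label{eq:first}
\Pr[h'\text{ is good and }X(K_{h'})<V/2]\le e^{-V}.
\end{equation}

Next condition instead on $h$, $h'$, $w_i$ and the valuations of the buyers in $h$, and suppose that $h$ is good. This determines $K_h$. Run the mechanism along $h'$, revealing the remaining valuations one at a time. The number $x_\tau(K_h)$ is known before position $\tau$.

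At a fresh position, the buyer's valuation is independent of everything revealed so far. She wants two given items with probability at most $q^2$. By inclusion--exclusion, she buys an item of $K_h$ with probability at least $x_\tau(K_h)-(qN)^2$. Since $1-z\le e^{-z}$, the process
\[
\one[\text{no item of }K_h\text{ is sold up to position }\tau]\cdot\exp\Big(\sum_{\sigma\le\tau,\ \sigma\text{ fresh}}\big(x_\sigma(K_h)-(qN)^2\big)\Big)
\]
is a supermartingale that starts at $1$. As $b(qN)^2\le1$, Markov's inequality gives
\begin{equation}\label{eq:second}
\Pr[h\text{ is good},\ X(K_h)\ge V/2,\text{ and no item of }K_h\text{ is sold along }h']\le e^{1-V/2}.
\end{equation}

If both prefixes are good and $K_h=K_{h'}$, then all of $K_h$ is still available after $h'$. So one of the events in~\eqref{eq:first} and~\eqref{eq:second} occurs. This proves~\eqref{eq:collision}.

\medskip\noindent\emph{Step 4: the table hits almost every purchasable item.}
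Keep $i$ fixed. Condition on all the data of the batch, except for the table $g_i$ of buyer $i$ and whether she is steerable. For $j\in\Lambda$, let
\[
\phi_j=\Pr_h[h\text{ is good for }i\text{ and }j\in P_{h,i}].
\]
Let $c$ be the conditional probability of the event in~\eqref{eq:collision}. By Markov's inequality, $c\le\delta/\eps$ except with probability $\eps$.

Suppose that $c\le\delta/\eps$ and $\phi_j\ge\eps$. By Cauchy--Schwarz, the good prefixes with $j\in P_{h,i}$ yield at least $\phi_j^2/c\ge\eps^3/\delta$ distinct sets $K_h$, all nonempty. The table $g_i$ maps one of them to $j$, except with probability $\exp(-\eps^3/(\delta\rho))\le\eps$.

Let $Y_i$ be the set of $j\in\Lambda$ for which some good prefix $h$ has $j\in P_{h,i}$ and $g_i(K_h)=j$. We have shown that
\[
\Pr[j\in Y_i]\ \ge\ \Pr[\phi_j\ge\eps]-2\eps\ \ge\ \E\phi_j-3\eps .
\]
Sum over $j$, average over $i$, and apply~\eqref{eq:good}:
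\begin{equation}\label{eq:Y}
\frac1b\sum_i\E|Y_i|\ \ge\ \E|P_{h,i}\cap W_h|-6\eps\rho .
\end{equation}

The set $Y_i$ is independent of whether $i$ is steerable. If she is, then $Y_i\subseteq R$ by Lemma~\ref{lem:steer}. More than $2\eps b$ buyers are steerable with probability at most $e^{-\eps b/3}$. Therefore
\[
\eps\sum_i\E|Y_i|=\E\sum_{i\text{ steerable}}|Y_i|\ \le\ 2\eps b\,\E|R|+b\rho\, e^{-\eps b/3}.
\]
So the left side of~\eqref{eq:Y} is at most $2\E|R|+\eps\rho$. Combining this with~\eqref{eq:position} proves the lemma.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
We describe a randomized adversary, whose expected welfare bounds that of the worst order. It sends the batches one at a time, in increasing order of level. It looks at valuations only as needed, and it \emph{marks} some items along the way.

Consider a batch of level $s$ with block $Q$. Let $\Lambda$ be the set of available unmarked items of $Q$. Call an item a \emph{target} if some buyer of a level above $s$ wants it. The adversary proceeds as follows.
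\begin{enumerate}
\item It looks at the valuations of the batch and computes the set $R$ of Lemma~\ref{lem:batch}.
\item It goes through the items of $R$ in a fixed order. It marks each one and looks up which buyers of higher levels want it. It stops at the first target.
\item If it found a target, it sends the batch in an order under which that item is sold. Otherwise it uses a uniformly random order.
\end{enumerate}

After these steps, every newly marked item is either sold or wanted at no higher level. All other data of future buyers is unseen and keeps its original distribution. Blocks of the same level are disjoint. So the hypothesis of Lemma~\ref{lem:batch} holds for each batch, conditional on all that the adversary has seen before it.

An unmarked item is a target with probability at most $\sum_{s'>s}1/V_{s'}\le2V^{-43}$. Whatever the valuations of the batch, a target is thus found with probability at most $2V^{-43}\rho\le\eps$. The sum of the batch's values for the set of available items has expectation at most $2\rho$. So the case in which a target is found contributes at most $2\eps\rho$ to the expected welfare.

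Let $D$ be the number of newly marked items. If no target is found then $D=|R|$, so $\E D\ge(1-\eps)\E|R|$. By Lemma~\ref{lem:batch}, the expected welfare of the batch is at most
\[
2\E|R|+14\eps\rho\ \le\ 4\E D+14\rho/V_s .
\]
No item is marked twice. Summing over all batches, the expected welfare is at most $4m+14m\sum_s1/V_s\le5m$. By~\eqref{eq:opt}, the ratio is at least $L/20$.
\end{proof}

\section{Item Prices for XOS Valuations}\label{sec:item}

For static item prices, the lower bound can be raised until it meets the upper bound.

\begin{theorem}\label{thm:item}
For all sufficiently large $m$ there is a product distribution over XOS valuations on which static item prices have ratio $\Omega(\log m)$, even if they are randomized. For every product distribution over subadditive valuations, some uniform item price has ratio $O(\log m)$.
\end{theorem}

The upper bound is proved in Appendix~\ref{app:upper}. For the lower bound we need levels whose values differ only by a factor of two. The adversary must then block a great many items, which it cannot afford to do one at a time. So we steer in two stages. Steerable buyers each remove one key of a larger buyer, and the remaining keys direct the larger buyer to a whole group of items.

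\paragraph{The instance.}
Let $L$ be a large power of two, let $V=2^L$, and let $m=V^{30}$. Other values of $m$ are again handled by adding worthless items. Partition the items into $V^3$ equal \emph{cells}.

An \emph{option} is a pair $(c,s)$, where $c$ is a cell and $s\in\{1,\dots,L\}$. Let $H=V^4$. There are fewer than $H$ options, so the Hadamard code gives a set $A_o\subseteq[H]$ for each option $o$, with
\[
|A_o|=H/2\qquad\text{and}\qquad|A_o\setminus A_{o'}|=H/4\quad\text{for }o'\ne o.
\]
The buyers, all independent, are as follows.
\begin{itemize}
\item One \emph{collector} for each option $(c,s)$. With probability $2^{-s}$ she is active, and values each item of $c$ additively at $2^s$. Otherwise her valuation is zero.
\item One \emph{sweeper}, who values each item additively at $1$.
\item One \emph{single-item buyer} for each item $j$. With probability $1/V$ she is active and values $j$ at $2V$. Otherwise her valuation is zero.
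\item $V^8$ \emph{routers}. Each has a steerable valuation with $Q=M$, $U=\emptyset$ and $N=V^3$.
\item For each $t\in\{1,\dots,\log L\}$, a group of $4LV^3$ \emph{blockers} of type $t$. Put
\[
B_t=\frac{4^{-t}m}{LV^3},\qquad \kappa_t=\frac{64\cdot2^tB_t}{H}.
\]
A blocker draws independent uniform keys $z_1,\dots,z_H\in M$. Her value for $S$ is
\[
\max_{o=(c,s)}\Big(\kappa_t\,\big|\{a\in A_o:z_a\in S\}\big|+2^s\min\big\{B_t/2^s,\ |(S\cap c)\setminus\{z_1,\dots,z_H\}|\big\}\Big).
\]
\end{itemize}
Each $B_t/2^s$ is an integer, so the blockers' valuations are XOS. Note also that $\kappa_t\ge2V$.

Let $\ell_c$ be the largest $s$ for which collector $(c,s)$ is active, or $0$ if there is none. Write $\ell(j)=\ell_c$ for $j\in c$. For $1\le s\le L$,
\begin{equation}\label{eq:ell}
2^{-s-1}\le\Pr[\ell_c=s]\le2^{-s}.
\end{equation}
The collectors alone therefore give $\E[\OPT]\ge Lm/2$.

The other buyers contribute little under any allocation. The sweeper contributes at most $m$, the single-item buyers $2m$ in expectation, and the routers $3V^{29}\le m$. A blocker of type $t$ has value at most $33\cdot2^tB_t$, so the blockers contribute at most $\sum_t132\cdot2^{-t}m\le132m$. The total is at most $136m$. The lower bound thus follows from the next lemma, which gives a ratio of at least $L/284$.

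\begin{lemma}\label{lem:collectors}
For every price vector $p$, the adversary can keep the collectors' expected welfare at most $6m$.
\end{lemma}

\begin{proof}
The sweeper arrives first. Afterwards every available item costs at least $1$, so nobody buys an item that adds no value for her. Call an item \emph{cheap} if it is available at this point and $p_j\le V$. Let $C$ be the set of cheap items and let $\varphi=|C|/m$.

Collectors buy only cheap items, so by~\eqref{eq:ell} their expected welfare is at most $\varphi Lm$. We may therefore assume that $\varphi>1/L$. Choose $t\in\{1,\dots,\log L\}$ with $2^{-t}<\varphi\le2^{1-t}$.

\medskip\noindent\emph{Step 1: the plan.}
The adversary aims to remove the items that are priced far below their best collector's value. Let
\[
Z=\{j\in C:\ p_j\le2^{\ell(j)-t-3}\},\qquad F=\sum_{j\in Z}2^{\lceil\log p_j\rceil}.
\]
Since $\Pr[\ell_c\ge s]\le2^{1-s}$, we have $\E F\le\varphi m2^{-t-2}\le4^{-t}m/2$. The cells contribute to $F$ independently, and each contributes at most $m/V^2$. By Chebyshev's inequality, except with probability $2L^2/V^2$,
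\begin{equation}\label{eq:work}
|Z|\le F\le4^{-t}m\le\varphi m/2 .
\end{equation}

Assume~\eqref{eq:work}. For each cell $c$ and each $1\le s\le\ell_c-t-3$, let $n_{c,s}$ be the number of cheap items in $c$ with $2^{s-1}\le p_j<2^s$. Assign $\lceil n_{c,s}2^s/B_t\rceil$ blockers of type $t$ to the option $(c,s)$. This needs at most $2F/B_t+LV^3\le3LV^3$ blockers, so there are enough. The assignment depends only on the prices and the collectors.

For a blocker assigned to $o$, call her key $z_a$ \emph{doomed} if it is cheap and either $a\notin A_o$ or $z_a\in Z$. There are at most $V^8$ doomed keys in all.

\medskip\noindent\emph{Step 2: typical behavior.}
We claim that, with probability at least $1-1/V$, the bound~\eqref{eq:work} and the following four statements all hold.

\smallskip
(a) \emph{All keys of routers and blockers are distinct.} There are at most $2V^{11}$ keys, so this fails with probability at most $4V^{-8}$.

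\smallskip
(b) \emph{The value of each router's key differs from its price by more than $\Gamma=7V^4$.} This fails with probability at most $V^{11}\cdot14V^4/V^{18}=14V^{-3}$.

\smallskip
(c) \emph{For a router, let $K_0$ be the set of her keys that survive the sweeper and whose value exceeds their price. For every router and every item $j$, there is a set $X\subsetneq K_0$ of cheap items with active single-item buyers such that $g(K_0\setminus X)=j$.}

By Chernoff bounds, except with probability $e^{-\Omega(V)}$, at least $m/(2LV)$ cheap items have an active single-item buyer, and every router has at least $V$ keys among them. Given (a), this provides at least $2^V-1$ candidate sets $X$ for each router. Her table misses $j$ on all of them with probability at most $(1-1/m)^{2^V-1}$. A union bound over routers and items completes the argument.

\smallskip
(d) \emph{For a blocker assigned to $o$, put $\eta_a=\max\{\kappa_t-p_{z_a},0\}$ if $z_a$ survives the sweeper and is not doomed, and $\eta_a=0$ otherwise. For every assigned blocker and every $o'\ne o$,}
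\[
\sum_{a\in A_o}\eta_a-\sum_{a\in A_{o'}}\eta_a>B_t .
\]
To see this, condition on the collectors and assume~\eqref{eq:work}. The left side is a sum over the $H/4$ indices of $A_o\setminus A_{o'}$, minus a sum over the $H/4$ indices of $A_{o'}\setminus A_o$. The terms are independent and lie in $[0,\kappa_t]$. Keys that are not cheap contribute equally to the means of the two sums. Cheap keys contribute nothing to the second sum. A key in $C\setminus Z$ contributes at least $\kappa_t/2$ to the first. So the difference has mean at least
\[
\frac H4\cdot\frac\varphi2\cdot\frac{\kappa_t}2\ \ge\ 4B_t .
\]
By Hoeffding's inequality, it is at most $B_t$ with probability $\exp(-\Omega(H/4^t))\le e^{-V}$. A union bound over blockers and options gives (d).

\smallskip
The collectors' welfare never exceeds $Vm$. So the outcomes in which the claim fails contribute at most $m$ to its expectation. From now on assume~\eqref{eq:work} and (a)--(d).

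\medskip\noindent\emph{Step 3: the order.}
For each doomed key $z$, take an unused router and the set $X$ that (c) provides for $j=z$. Send the single-item buyers of $X$, who buy their items. Then send the router.

By (a) and (b), her base valuation is isolated at $K_0\setminus X$. The item $z$ is available and costs at most $V$, so it is purchasable. By Lemmas~\ref{lem:form} and~\ref{lem:steer}, she buys exactly $(K_0\setminus X)\cup\{z\}$. By (a), these rounds do not interfere with each other, and the only blockers' keys that they remove are the doomed ones.

Next send the assigned blockers, in increasing order of $s$. Consider a blocker assigned to $o=(c,s)$, and suppose that no earlier blocker has bought one of her keys. Her best utility under an option $o'$ lies between $\sum_{a\in A_{o'}}\eta_a$ and this sum plus $B_t$. By (d), she uses option $o$.

Apart from her own keys, she therefore buys only items of $c$ that cost at most $2^s$. These lie in $Z$, and every key of an assigned blocker that lies in $Z$ has already been removed. So she buys no key of a later blocker, which justifies our supposition by induction. Moreover, of the available items of $c$ priced below $2^s$, she buys either all or $B_t/2^s$.

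By induction on $s$, the blockers assigned to $(c,s)$ leave no item of $c$ priced below $2^s$. Finally, send all remaining buyers in any order.

\medskip\noindent\emph{Step 4: the collectors' welfare.}
If a collector buys an item $j$, then $j\in C$ and
\[
2^{\ell(j)-t-3}\le p_j\le2^{\ell(j)} .
\]
For a given price $p_j$, at most $t+4$ values of $\ell(j)$ satisfy these inequalities. By~\eqref{eq:ell}, each such value contributes at most $1$ to the expected welfare from $j$. The total is at most $\varphi m(t+4)\le2^{1-t}(t+4)m\le5m$. Adding the contribution $m$ from Step~2 proves the lemma.
\end{proof}

\section{Discussion and Open Problems}

For XOS buyers, an order that depends on the valuations separates three kinds of seller that are equally powerful in the worst case when it does not. Online algorithms keep a constant ratio, truthful mechanisms cannot, and static item prices fall to $\Theta(\log m)$. Several questions remain.

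First, we do not know the best ratio of a general truthful mechanism. It lies between $\Omega(\log\log m)$ and $O(\log m)$. The two-stage steering of Section~\ref{sec:item} relies on buyers who add little welfare, and a personalized mechanism can turn them away.

Second, our constructions let the set of keys that a buyer obtains switch on her interest in another item. This is possible for XOS valuations, but our way of doing it violates submodularity. Our results leave open whether item prices achieve a constant ratio for submodular buyers, or for gross substitutes.

Finally, our adversary knows the seller's coins and all of the valuations. It would be interesting to understand weaker forms of dependence. Two natural cases are an adversary who sees the valuations but not the coins, and a market in which each buyer's arrival time depends only on her own valuation.

\appendix
\section*{APPENDIX}

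\section{Proof of the upper bound in Theorem~\ref{thm:item}}\label{app:upper}

Let $\Phi=\E[\OPT]$, which we assume is positive and finite. Let $\beta$ be the supremum of $\E[\min_\pi\SW(\pi)]$ over all uniform prices. Call buyer $i$ \emph{large} if $v_i(M)\ge6m\Phi$, and \emph{small} otherwise.

\paragraph{Large buyers.}
Post the price $3\Phi$ on every item. By Markov's inequality, with probability at least $1/2$ every buyer other than $i$ values $M$ at no more than $2\Phi$. This event is independent of $v_i$, and when it occurs those buyers purchase nothing in any order. A large buyer $i$ then obtains utility at least $v_i(M)-3m\Phi\ge v_i(M)/2$. So large buyers contribute at most $4\beta$ to $\Phi$.

\paragraph{Small buyers.}
Fix a profile and an optimal allocation $(S_1,\dots,S_n)$. For $x>0$, let $D_i(x)$ maximize $v_i(S)-x|S|$ over $S\subseteq S_i$. By optimality and subadditivity, every $S\subseteq D_i(x)$ satisfies
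\[
v_i(S)\ \ge\ v_i(D_i(x))-v_i(D_i(x)\setminus S)\ \ge\ x|S| .
\]
The maximum of $v_i(S)-x|S|$ is a convex function of $x$, with derivative $-|D_i(x)|$ almost everywhere. It equals $v_i(S_i)$ at $x=0$, and it vanishes for $x\ge v_i(S_i)$. Let $d(x)$ be the sum of $|D_i(x)|$ over the small buyers. Then $d$ is nonincreasing, $d\le m$, and the small buyers contribute $\int_0^{6m\Phi}d(x)\,dx$ to the optimum.

Post the price $x/2$ on every item, and let $Y$ be the set of items sold under some order. The revenue is $x|Y|/2$. Buyer $i$ could have bought $D_i(x)\setminus Y$, so her utility is at least $x|D_i(x)\setminus Y|/2$. The sets $D_i(x)$ are disjoint, so the welfare is at least $x\,d(x)/2$ in every order. Hence
\[
\E\int_x^{2x}d(y)\,dy\ \le\ \E[x\,d(x)]\ \le\ 2\beta .
\]
The range below $\Phi/(2m)$ contributes at most $\Phi/2$ to the integral. The rest is covered by $k=\lceil\log(12m^2)\rceil$ intervals of the form $[x,2x]$. Therefore $\Phi\le4\beta+\Phi/2+2k\beta$, which gives $\beta\ge\Phi/(8+4k)$. \qed

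\section{A constant ratio without incentives}

The following is an item-by-item use of the single-choice contention resolution scheme of~\cite{FSZ16}.

\begin{proposition}\label{prop:four}
For every product distribution over XOS valuations, there is an online algorithm with ratio $4$ against the almighty adversary.
\end{proposition}

\begin{proof}
Before anyone arrives, draw for each buyer $i$ a separate sample of the other buyers' valuations, and a fair coin for each item. When $i$ arrives, apply a fixed optimal allocation rule to $v_i$ together with her sample. Let $X_i$ be her bundle in this allocation, and let $a_i$ be a clause of $v_i$ with $a_i(X_i)=v_i(X_i)$. She \emph{requests} the items of $X_i$ whose coins show heads, and she receives those that are still available.

The requests do not depend on the order, and they are independent across buyers. Each pair $(v_i,X_i)$ has the same distribution as in the optimal allocation of a random profile. So $\sum_i\Pr[j\in X_i]\le1$ for every item $j$, and $\sum_i\E[a_i(X_i)]=\E[\OPT]$.

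Condition on $v_i$ and her sample, and fix $j\in X_i$. Buyer $i$ requests $j$ with probability $1/2$. Independently, no other buyer requests $j$ with probability at least $1/2$. When both happen, she receives $j$ in every order. Since $v_i\ge a_i$, it follows that $\E[\min_\pi\SW(\pi)]\ge\E[\OPT]/4$.
\end{proof}

\end{document}
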